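\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Welschinger invariants without patchworking]{Mixed Welschinger invariants\\ without patchworking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
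Shustin and Sinichkin proved that the signed count of real curves of any genus on a toric surface is invariant close to the tropical limit when the non-real point conditions lie on the boundary. We give a simpler proof. Tropical curves are lifted by the implicit function theorem, each vertex contributes the solutions of one binomial equation, and the Welschinger sign is read off from the self-crossings of the real locus. The leading coefficients of the points need not be generic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Welschinger \cite{We} showed that the number of real rational curves through a real configuration of points becomes invariant once each curve is weighted by the parity of its solitary nodes. In positive genus this fails \cite{IKS03}. For real points, invariance survives close to the tropical limit, by the correspondence theorems of \cite{Mi05,Sh05} and the tropical invariance of \cite{IKS09}. Conjugate pairs of points were treated tropically in genus zero in \cite{Sh06}.

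Recently Shustin and Sinichkin \cite{SS} obtained invariance close to the tropical limit in every genus, for conjugate pairs on the toric boundary. They attach limit curves to the vertices of a tropical curve and modifications to its multiple edges, build a degeneration of surfaces containing all these pieces, and apply the patchworking theorem of \cite{ST}. The sign is found by counting the solitary nodes of each piece. The result is a specialization of a Block--G\"ottsche count \cite{BG}, whose invariance is deduced from \cite{GM,IM}.

\subsection{Main results}
Let $P$ be a nondegenerate convex lattice polygon with $b$ lattice points on its boundary, let $X$ be its toric surface, fix $g\ge0$, and put $n=b+g-1$. Let $\K$ be the field of convergent complex Puiseux series. Consider a conjugation invariant set $\bw\subset X(\K)$ of $n$ points, none of them fixed by the torus, whose non-real points lie on the boundary. Its \emph{type} records the number of conjugate pairs and of real points on each boundary divisor.

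Denote by $W(\bw)$ the sum of the Welschinger signs of the real integral curves of genus $g$ with Newton polygon $P$ that pass through $\bw$. For this to make sense we require these curves to be immersed, and smooth at $\bw$, as is the case for $\bw$ outside a proper subvariety.

\begin{theorem}[{\cite[Theorem 1.1]{SS}}]\label{thm:main}
If the reduced tropicalization of $\bw$ is in general position, then $W(\bw)$ depends only on $P$, $g$ and the type of $\bw$.
\end{theorem}

When the real points lie in the torus, the type is just the number of conjugate pairs on each divisor. Real points on the boundary do have to be recorded: one smooth cubic passes through nine general points of the torus, and none through three general points on each coordinate line.

Our proof rests on three simplifications.
\begin{enumerate}
\item We degenerate only the source curve. In plumbing coordinates the curves through $\bw$ are the solutions of a square system of equations, and the implicit function theorem applies. Edges of higher weight need no special treatment, so there are no modifications and no patchworking.
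\item We count self-crossings of the real locus instead of solitary nodes. The non-real part of the curve then plays no role in the sign.
\item The moments of the edges of a tropical curve form a flow. This reduces both general position and wall-crossing to linear algebra.
\end{enumerate}
No correspondence theorem and no invariance theorem is quoted. The outside tools are standard: stable reduction, plumbing coordinates, dual subdivisions and, in the last section, deformation theory of maps and the Tarski--Seidenberg principle.

Several ideas come from earlier work. The final formula \eqref{eq:final} is that of \cite{SS}. Correspondence theorems for parameterized curves go back to \cite{NS,Ty}, with a version for real points in \cite{AB}, and Lang \cite{La} lifts tropical curves by integrating differentials with prescribed periods. In genus zero, Blomme \cite{Bl1,Bl2} treats conjugate boundary points by solving first-order equations vertex by vertex, as we do in Lemma \ref{lem:count}. The cancellation along even edges occurs in \cite{Mi05,Sh05}, and moments are used in \cite{Mi17}. The local identities in Proposition \ref{prop:inv} are those of \cite{GM,IM}; see also \cite{Bo} for fixed ends. Lemma \ref{lem:degree} adapts Welschinger's treatment of cusps \cite{We}.

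\subsection{Structure of the paper}
Section \ref{sec:prelim} describes the tropicalizations of the curves being counted. Section \ref{sec:corr} proves the correspondence theorem, and Section \ref{sec:refined} the invariance of the tropical count. This gives Theorem \ref{thm:main} for points with generic leading coefficients, the setting of the proof in \cite{SS} (see (3.1) and the proof of Lemma 4.3 there). Section \ref{sec:leading} serves only to remove this restriction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
{\bf(1)} Write $T=(\C^*)^2$. For $u=(u',u'')\in\Z^2$ put $z^u=(z^{u'},z^{u''})$ and $\chi_u(x,y)=x^{-u''}y^{u'}$, so that $\chi_{u_1}(z^{u_2})=z^{u_1\wedge u_2}$. We call $u$ \emph{even} if $u\in2\Z^2$, and \emph{odd} otherwise. If $\nu$ is the primitive inner normal to a side of $P$, we use $\chi_\nu$ as the coordinate on the corresponding boundary divisor.

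\smallskip
{\bf(2)} An object over the real closed field $\K_\R\subset\K$ of real series is regarded as a family depending on a small $t>0$. Suppose that $\bw$ has $s$ conjugate pairs and $k$ interior points, that is, points in the torus. In coordinates,
\[ w_j=t^{q_j}(\xi_j+o(1)), \]
where $(q_j,\xi_j)\in\R^2\times T$ for an interior point and $(q_j,\xi_j)\in\R\times\C^*$ for a boundary point. The \emph{leading coefficients} form a point $\bxi\in(\C^*)^{n+k}$. The \emph{reduced tropicalization} $\bq$ consists of the $q_j$, with each conjugate pair taken once. It imposes $n-s$ conditions on a tropical curve: to pass through $q_j$, or to have a \emph{fixed end} of direction $\nu$ on the line $\nu\wedge x=q_j$. The other ends are \emph{free}.

\smallskip
{\bf(3)} Let $f:C\to X$ be the normalization of one of the counted curves, for small $t$. Let $\kappa(f)\in\Z/2$ be the parity of the number of double points of a generic perturbation of the immersion $\R C\to\R X$. It is invariant under regular homotopy. The Welschinger sign is
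\begin{equation}\label{eq:sign}
(-1)^{\delta+\kappa(f)},\qquad \delta=|\Int P\cap\Z^2|-g .
\end{equation}
Indeed, the $\delta$ nodes of a nodal curve are solitary nodes, real crossings, and conjugate pairs.

\subsection{Tropical curves}
A \emph{tropical curve} is a finite metric graph $\Gamma$ with unbounded ends, possibly disconnected, and a map $h:\Gamma\to\R^2$. Each oriented edge $e$ has a nonzero slope $u_e\in\Z^2$, and the outgoing slopes at each vertex sum to zero. Bivalent vertices may be inserted or erased freely. A trivalent vertex $V$ with slopes $u_1,u_2,u_3$ has multiplicity $\mu(V)=|u_1\wedge u_2|$.

We only consider curves with $b_1(\Gamma)\le g$ whose ends point along the inner normals of $P$, with total weight at most the lattice length of the corresponding side. Their slopes are bounded in terms of $P$, so they have finitely many combinatorial types (cf.\ \cite[Proposition 2.1]{NS}). \emph{General position} means that $\bq$ avoids finitely many hyperplanes determined by these types.

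A \emph{flow} is a real function on the oriented edges, ends included, which changes sign with the orientation and has zero sum at each vertex. If $\Gamma$ has $r$ ends, flows form a space $F$ of dimension $b_1(\Gamma)+r-b_0(\Gamma)$. By balancing, the \emph{moments}
\[ m(e)=u_e\wedge h(x),\qquad x\in e, \]
form a flow.

\begin{lemma}\label{lem:flow}
Let $x\in\R^2$, and regard the points of $h^{-1}(x)$ as vertices. Any values on the half-edges at these vertices, with zero sum at each vertex, extend to a flow.
\end{lemma}

\begin{proof}
The function $|h-x|^2$ is strictly convex on edges, so by balancing it has no local maximum. Hence every component of $\Gamma\setminus h^{-1}(x)$ is unbounded. Continue each half-edge to infinity inside its component, and add these paths with the given coefficients.
\end{proof}

Let $\widehat\Gamma$ be the graph obtained by joining all ends of $\Gamma$ at a new vertex $\infty$.

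\begin{lemma}\label{lem:generic}
Let $\bq$ be in general position. Suppose that $\Gamma$ has at most $b-s$ ends and satisfies the $j$-th condition on an edge $e_j$, for every $j$. Then:
\begin{enumerate}
\item $\Gamma$ is connected, $b_1(\Gamma)=g$, there are $b-s$ ends, and the edges other than the $e_j$ form a spanning tree of $\widehat\Gamma$.
\item A nonempty fibre of $h$ is a point of an edge, a trivalent vertex with $\mu\ne0$, or two points of non-parallel edges (a \emph{crossing}). Over an interior $q_j$ it is of the first kind.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment $m(e_j)$ equals $u_{e_j}\wedge q_j$ or a nonzero multiple of $q_j$. A linear relation between the functionals $\phi\mapsto\phi(e_j)$ on $F$ would therefore put $\bq$ on a hyperplane. So they are independent, and
\[ n-s\le\dim F\le g+(b-s)-1=n-s . \]
Thus equality holds and these functionals are coordinates on $F$, which gives (1).

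It also follows that $m$ is a general point of $F$: a linear relation from a finite list holds for $m$ only if it holds for all flows. On the half-edges at $h^{-1}(x)$, the values of $m$ lie in the subspace $\{(u_e\wedge y)_e: y\in\R^2\}$. Hence so do the values of every flow, and Lemma \ref{lem:flow} gives
\[ \sum_{V\in h^{-1}(x)}(\operatorname{valency}(V)-1)\le\dim\operatorname{span}(u_e)\le2 . \]
This leaves the three listed fibres. Finally, $m$ determines the positions of vertices and crossings, and does not involve the position of $q_j$ along $e_j$. So a general $q_j$ is neither.
\end{proof}

Let $\T(\bq)$ be the set of such curves whose ends have total weights equal to the side lengths of $P$, with weight $2$ on the $s$ ends fixed by conjugate pairs and weight $1$ on the others. It is finite, because a curve is determined by its combinatorial type and its moments.

Orient the spanning tree towards $\infty$, the fixed ends away from $\infty$, and the two halves of every other $e_j$ away from the marked point $h^{-1}(q_j)$. Then each trivalent vertex has one outgoing edge, and every oriented path leads to a free end.

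\subsection{Tropicalization of real curves}
From now on $\bq$ is in general position. Let $Z$ be a real curve over $\K$ with Newton polygon $P$, let $f:C\to X$ be the normalization of $Z_{\rm red}$, and let $D\subset C$ be the preimage of the boundary. Mark $D$ and a conjugation invariant finite set making $C$ stable, and take the stable reduction $C_0$.

We recall the standard construction (see \cite[Section 2]{Ty}). The dual graph $G$ of $C_0$ has a vertex $v$ for each component $C_v$ and an end for each point of $D$. A node with local equation $zz'=\varepsilon_e(t)$ gives an edge $e$, whose length $\ell_e$ is the valuation of $\varepsilon_e$. There is a unique $h(v)\in\R^2$ for which $t^{-h(v)}f$ tends to a rational map $f_v:C_v\dashrightarrow T$. The orders of $f_v$ at the nodes and at the points of $D$ are the outgoing slopes $u_e$ of a balanced map $h:G\to\R^2$. Here some slopes may vanish.

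Conjugation induces an involution $\bc$ of $G$ preserving $h$. Vertices and edges of its fixed locus $G^{\bc}$ are called \emph{real}. Give each edge of $G/\bc$ the sum of the slopes of its preimages, rescale its length accordingly, and contract the edges of slope zero. The result is a tropical curve $\Gamma$.

\begin{lemma}\label{lem:trop}
Suppose that $Z\supset\bw$ and that the genera of the components of $C$ sum to at most $g$. Then $Z$ is integral of genus $g$, and:
\begin{enumerate}
\item $\Gamma\in\T(\bq)$, and $G$ has $b$ ends, of which only the $2s$ ends given by the non-real points of $\bw$ are non-real.
\item All $C_v$ are rational, $G^{\bc}$ is connected, $b_1(G^{\bc})=g$, and $G$ is obtained from $G^{\bc}$ by attaching trees, each at one point.
\end{enumerate}
If the marked points outside $D$ are real preimages $p_j$ of the interior points $w_j$, one for each, then also:
\begin{enumerate}
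\item[(3)] Non-real edges of nonzero slope are oriented towards $G^{\bc}$. The vertex carrying $p_j$ has exactly two edges, both real and of nonzero slope.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_1(\Gamma)\le b_1(G/\bc)\le b_1(G)\le g$. The set $D$ has at most $b$ points and contains $s$ conjugate pairs, so $\Gamma$ has at most $b-s$ ends. By Lemma \ref{lem:generic} all these inequalities are equalities. This gives (1) and the rationality of the $C_v$. Since $|D|=b$, the curve $Z$ is reduced. Since $G/\bc$ is connected and has a free end, which is real, $G$ is connected, and so $Z$ is irreducible.

The Euler characteristic of $G^{\bc}$ is $2(1-g)-(1-g)=1-g$. As $G^{\bc}$ is nonempty and $b_1(G^{\bc})\le g$, it is connected with $b_1=g$. This gives (2).

The attached trees contain no free ends, so they are oriented towards $G^{\bc}$. The two edges of $\Gamma$ at a marked point are oriented away from it, and therefore come from real edges. So the subgraph of $G$ contracted to this point has just two edges leaving it. It is a tree because $b_1(\Gamma)=b_1(G)$, and by stability it is a single vertex.
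\end{proof}

\section{Real correspondence theorem}\label{sec:corr}

We mark $D$ and the preimages $p_j$ of all the $w_j$. In the local coordinates $z,z'$ at a node $e$ joining $v$ to $v'$, write
\[ f_v\sim\lambda_{v,e}z^{u_e},\qquad f_{v'}\sim\lambda_{v',e}(z')^{-u_e},\qquad \varepsilon_e\sim\sigma_et^{\ell_e}. \]
Comparing leading terms gives
\begin{gather}
\lambda_{v',e}=\sigma_e^{u_e}\lambda_{v,e}\quad\text{at each node,}\label{eq:node}\\
f_v(p_j)=\xi_j,\ \text{ or }\ (\chi_\nu\circ f_v)(p_j)=\xi_j\ \text{ for a boundary point.}\label{eq:point}
\end{gather}
Intrinsically, $\sigma_e$ is a nonzero element of the tensor product of the two tangent lines at the node.

\begin{definition}
A \emph{real limit} is a real stable marked curve $C_0$, with a balanced map $h:G\to\R^2$ having properties (1)--(3) of Lemma \ref{lem:trop}, and with conjugation invariant data $(f_v,\sigma_e)$ such that the $f_v$ have orders $u_e$ and \eqref{eq:node}, \eqref{eq:point} hold. Real limits are considered up to isomorphism.
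\end{definition}

For a fixed graph with slopes, we view \eqref{eq:node}, \eqref{eq:point} as a system in complex unknowns. These are the moduli $a$ of the pointed rational curves $C_v$, the constant factors $\alpha_v\in T$ of the $f_v$, and the $\sigma_e\in\C^*$. In the rest of this section $\bxi$ is \emph{generic}, that is, outside a proper subvariety of $(\C^*)^{n+k}$.

\begin{lemma}\label{lem:nondeg}
The system is square, and its Jacobian is invertible at every real limit. In a real limit no slope vanishes, every vertex without an interior marked point lies over a trivalent vertex of $\Gamma$, and every $f_v$ is an immersion into $T$.
\end{lemma}

\begin{proof}
For fixed $a$, the equations \eqref{eq:node} prescribe the value of the homomorphism of tori $(\alpha,\sigma)\mapsto(\alpha_{v'}\alpha_v^{-1}\sigma_e^{-u_e})_e$. We claim that it is surjective. A character trivial on its image is a cycle $(c_e)$ on $G$, with covector coefficients, such that $c_e(u_e)=0$. We may view it on $\Gamma$, since $H_1(G)=H_1(G^{\bc})=H_1(\Gamma)$. If it vanishes on one edge at a trivalent vertex, its values on the other two agree up to sign and annihilate independent vectors, so they vanish too. It vanishes on the ends, hence everywhere.

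So \eqref{eq:node} cuts out transversally a smooth variety $Y$, which is submersive over the space of moduli $a$. The pair $(a,\sigma)$ has $3g-3+b+k$ coordinates, and $G$ has $g-1$ more bounded edges than vertices. Thus
\[ \dim Y=(3g-3+b+k)-2(g-1)=n+k . \]
A generic $\bxi$ is a regular value of the map $Y\to(\C^*)^{n+k}$ given by \eqref{eq:point}, for each of the finitely many graphs. This proves the first claim.

In particular solutions are isolated. So no slope vanishes, since $\sigma_e$ would then be unconstrained. Nor can all slopes at a vertex without an interior marked point be parallel to one vector $u$: we could multiply $f_v$ by $\rho^u$, with $\rho$ near $1$, and adjust the adjacent $\sigma_e$.

At an interior marked point, $f_v=\xi_jz^u$ is an immersion. At any other vertex, of valency $d$, write $f_v=\alpha\prod(z-a_i)^{u_i}$. A critical point, placed at $z=\infty$, imposes the two independent conditions $\sum a_iu_i=0$. Modulo affine changes of $z$, this leaves at most $d-4$ of the $d-3$ moduli. So non-immersions form a subset of $Y$ of smaller dimension, whose image misses $\bxi$.
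\end{proof}

Real limits have no nontrivial automorphisms, because each edge is determined by its slope and the labelled points upstream of it.

\begin{lemma}\label{lem:lift}
Each real limit is the limit of exactly one of the counted curves.
\end{lemma}

\begin{proof}
Vary the moduli $a$, and replace each node by the neck $zz'=\varepsilon_e$, $|z|,|z'|<r$, with $r$ small. Make all choices compatibly with conjugation. Then $(a,\varepsilon)$ are coordinates on the base of the universal deformation of $C_0$ \cite[Chapter XI]{ACG}.

Sections of the dualizing sheaf twisted by $D$ form a vector bundle over this base. On $C_0$, whose components are rational, residues identify them with complex flows on $G$. Hence there is a unique $\C^2$-valued differential $\eta$, holomorphic in $(a,\varepsilon)$, with periods $2\pi i\,u_e$ around the necks and the points of $D$. On a neck,
\begin{equation}\label{eq:neck}
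\eta=\Bigl(u_e+\sum_{i\ne j}c_{ij}z^i(z')^j\Bigr)\frac{dz}z,\qquad\text{so}\qquad \exp\int\eta=z^{u_e}\cdot(\text{holomorphic unit}).
\end{equation}
The same holds near $D$, without $z'$.

Let $\varphi_v=\exp\int\eta$ on the piece made of $C_v$ and its necks, normalized at a base point. By \eqref{eq:neck}, $\varphi_v/\varphi_{v'}=\varepsilon_e^{u_e}U_e(a,\varepsilon)$ on the neck $e$, where $U_e$ is holomorphic with values in $T$. A map $f$ with the given periods satisfies $d\log f=\eta$. So it is the same as a collection $f=\tau_v\varphi_v$, $\tau_v\in T$, with
\[ \tau_{v'}=\tau_v\,\varepsilon_e^{u_e}\,U_e(a,\varepsilon)\quad\text{for all }e. \]
Add the equations $f(p_j)=w_j$, and substitute $\tau_v=t^{h(v)}\alpha_v$ and $\varepsilon_e=t^{\ell_e}\sigma_e$. The leading powers of $t$ cancel. What remains is a system holomorphic in $(a,\alpha,\sigma)$ and a root of $t$, which at $t=0$ is \eqref{eq:node}, \eqref{eq:point}.

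By Lemma \ref{lem:nondeg} and the implicit function theorem, the real limit extends to a unique solution. It is real by uniqueness. The map $f$ is birational onto its image, because a free end overlaps no other end and so gives a boundary point with a single, simple preimage.
\end{proof}

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item The signs of the curves whose limit has a real edge of even slope sum to zero.
\item If all real edges are odd, the sign is $(-1)^{\omega(\Gamma)}$, where
\[ 2\omega(\Gamma)=\sum_V(\mu(V)-1)-s \]
and $V$ runs over the trivalent vertices of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $\log|f|$ on each quadrant of $(\R^*)^2$. For small $t$, the real locus $\R C$ consists of the following pieces. Each real vertex gives compact arcs, on which $\log|f|-h(v)\log t$ is $C^1$-close to the immersion $\log|f_v|$. Each real edge $e$ gives two \emph{strands}, $z>0$ and $z<0$. By \eqref{eq:neck}, the function $\langle u_e,\log|f|\rangle$ has no critical points on the strands, and their quadrants differ by the factor $(-1)^{u_e}$.

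(1) For each graph $G$ in question choose an even real edge $e$. It is bounded, since real ends have weight $1$. The change $\sigma_e\mapsto-\sigma_e$ preserves \eqref{eq:node}, so it is a free involution on the real limits with graph $G$. Let $f^+$ and $f^-$ be two curves that it exchanges. The strands of $e$ lie in one quadrant, and for $f^+$ and $f^-$ they join the two endpoints at $v$ to the two endpoints at $v'$ in opposite ways.

Bend the strands of $f^+$, keeping them monotone along $u_e$, until they cross, and smooth one such crossing monotonically. This changes $\kappa$ by one and produces the connections of $f^-$. The resulting immersion is $C^1$-close to $f^-$ on the compact arcs, and both are monotone in the same direction on every strand. So linear interpolation in the coordinates $\log|f|$ is a regular homotopy between them; near $D$ it keeps the form $z^\nu\cdot(\text{unit})$. Hence $f^+$ and $f^-$ have opposite signs.

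(2) Put $I=\sum|u\wedge u'|$, summed over the crossings of $\Gamma$, where $u,u'$ are the two slopes. We claim that $\kappa\equiv I\pmod2$. By \eqref{eq:neck}, $\log|f|/\log t$ is uniformly close to the composition of $h$ with the natural projection $\R C\to G^{\bc}$. By Lemma \ref{lem:generic}(2), two points of $\R C$ with the same image therefore lie over the star of one vertex, or near a crossing.

Over the star of a real vertex $v$ there are two or three arcs, each extended by its two strands. They lie in different quadrants, since the real slopes are odd. Fix one of them, running between edges $e_1$ and $e_2$. The remaining edges at $v$ are a real edge or a conjugate pair, so they have a common slope $u$. If there are none, take any $u$ transverse to $e_1$. Then $\chi_u\circ f_v$ is a nonconstant monomial, with its zero and pole at $e_1,e_2$. Together with \eqref{eq:neck} this shows that $\chi_u\circ f$ is monotone on the extended arc. So stars give no double points.

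At a crossing of two real edges the strands are nearly straight, and two of them meet once if they share a quadrant. The quadrants of the two edges form affine lines in $(\Z/2)^2$ with directions $u$ and $u'$. The number of their common points has the parity of $u\wedge u'$. A crossing involving a non-real edge gives no double points of $\R C$, and there $u\wedge u'$ is even. This proves the claim.

The subdivision of $P$ dual to $\Gamma$ has a triangle for each vertex and a parallelogram for each crossing, so $2\Area(P)=\sum\mu(V)+2I$. By Pick's formula,
\[ 2(\delta-I)=\sum\mu(V)-(2g-2+b). \]
Since $\Gamma$ has $2g-2+b-s$ vertices, this equals $2\omega(\Gamma)$. Now apply \eqref{eq:sign}.
\end{proof}

Call a vertex of $\Gamma$ \emph{even} if $\mu(V)$ is even. By balancing, an even vertex has one or three even edges, and any other vertex has none. Call $\Gamma\in\T(\bq)$ \emph{admissible} if no interior marked point lies on an even edge, and no vertex has odd incoming edges and an even outgoing edge. Equivalently, everything upstream of an even edge is an even tree whose leaves are fixed ends of weight $2$.

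\begin{lemma}\label{lem:count}
The number of real limits over $\Gamma$ with all real edges odd is $\prod_{V\text{ even}}\mu(V)/2$ if $\Gamma$ is admissible, and zero otherwise.
\end{lemma}

\begin{proof}
In such a limit the even edges of $\Gamma$ are exactly the images of the conjugate pairs of edges. So $\Gamma$ is admissible by Lemma \ref{lem:trop}(3).

For admissible $\Gamma$ we build the limit along the orientation. At an interior marked point, $f_v=\xi_jz^u$ with $p_j=1$, and there is no choice. At any other vertex $v$, each incoming edge brings a leading coefficient $\lambda\in T$ from upstream. Choosing $\sigma_e$ subject to \eqref{eq:node} means choosing, to first order, a local coordinate on $C_v$ in which $f_v$ has leading coefficient $\lambda$. A fixed end can be treated in the same way by fixing $\lambda$ with $\chi_\nu(\lambda)=\xi_j$, compatibly with conjugation. Indeed, as $\nu$ is primitive, \eqref{eq:point} holds exactly when such a coordinate exists, and it is then unique.

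Take one incoming edge at $v$ over each of the two incoming edges of $\Gamma$. Let $u_1,u_2$ be the orders of $f_v$ there and $\lambda_1,\lambda_2$ the coefficients, with the first edge real if $v$ is real. There is a unique coordinate $z$ on $C_v$ with a pole at the outgoing edge which agrees with the chosen local coordinate at the first edge. Let the second edge be at $z=a$. Then
\[ f_v=\lambda_1z^{u_1}(1-z/a)^{u_2}, \]
with an extra factor $(1-z/\bar a)^{u_2}$ if $v$ is real and the second edge is not. In both cases the remaining condition is
\begin{equation}\label{eq:binomial}
a^{u_1}\rho^{u_2}=\lambda_2/\lambda_1 ,
\end{equation}
where $\rho\in\C^*$ parameterizes the local coordinate at $a$. This equation has $|u_1\wedge u_2|$ solutions $(a,\rho)\in(\C^*)^2$. There are three cases for the vertex $V$ of $\Gamma$.

\emph{No even edges.} We need real solutions. There is exactly one, since $u_1\wedge u_2$ is odd.

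\emph{Three even edges.} Two conjugate vertices lie over $V$, and the two incoming pairs can be matched in two ways. For each matching, one vertex has $|u_1\wedge u_2|=\mu(V)/4$ solutions and determines the other. This gives $\mu(V)/2$ choices. The outgoing coefficient is $\lambda_3=\lambda_1(-a)^{-u_2}$, so \eqref{eq:binomial} gives
\begin{equation}\label{eq:menelaus}
\chi_{u_1+u_2}(\lambda_3)=\pm\chi_{u_1}(\lambda_1)\chi_{u_2}(\lambda_2).
\end{equation}

\emph{One even edge.} Here $|u_1\wedge u_2|=\mu(V)/2$, and we need $a\notin\R$. We have $a^{u_2\wedge u_1}=\chi_{u_2}(\lambda_2/\lambda_1)$, with $\lambda_1$ real. By \eqref{eq:menelaus}, $\chi_{u_2}(\lambda_2)$ is up to sign a nonempty product of coefficients $\xi_j$ taken from distinct conjugate pairs. For generic $\bxi$ this is not real, so all $\mu(V)/2$ solutions count.
\end{proof}

Lemmas \ref{lem:trop} and \ref{lem:lift}--\ref{lem:count} together give the correspondence theorem.

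\begin{theorem}\label{thm:corr}
If $\bq$ is in general position and $\bxi$ is generic, then
\[ W(\bw)=\sum_{\substack{\Gamma\in\T(\bq)\\ \text{admissible}}}(-1)^{\omega(\Gamma)}\prod_{V\text{ even}}\frac{\mu(V)}2 . \]
\end{theorem}

\section{Refined tropical invariants}\label{sec:refined}

Up to normalization, the Block--G\"ottsche count at $y=e^{2i\theta}$ is
\[ S_{\bq}(\theta)=\sum_{\Gamma\in\T(\bq)}\prod_V\sin(\mu(V)\theta). \]

\begin{proposition}\label{prop:inv}
$S_{\bq}$ is the same for all $\bq$ of a given type in general position.
\end{proposition}

\begin{proof}
Consider a trivalent combinatorial type with all $\mu(V)\ne0$ whose marked edges $e_j$ are complementary to a spanning tree of $\widehat\Gamma$. Any $\bq$ determines a flow $m$ by its values $m(e_j)$, and $m$ determines the positions of the vertices. So the bounded unmarked edges and the bounded halves of marked edges acquire signed lengths, linear in $\bq$. The type occurs in $\T(\bq)$ exactly when they are all positive.

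Hence $S_{\bq}$ is constant on the chambers of a finite hyperplane arrangement. Let $\bq_0$ be a general point of one hyperplane $H$, and let $\bq_\pm$ be nearby points on its two sides. Consider a type that occurs at only one of $\bq_\pm$. Its lengths at $\bq_0$ are nonnegative, and those that vanish are positive multiples of one equation of $H$.

\emph{Case 1: a half of a marked edge $e_j$ vanishes.} Sliding $q_j$ along $e_j$ changes the lengths of the two halves in opposite directions and changes no other length. So no other length vanishes, and at $\bq_0$ the marked point sits at a trivalent vertex $V$. The unique cycle of $\widehat\Gamma$ made of $e_j$ and unmarked edges passes through a second edge $e'$ at $V$ and misses the third edge $e''$.

Moving the mark from $e_j$ to $e'$ gives another type of the same weight, and this operation is an involution. The flows $m$ of the two types differ by a multiple of the cycle, so both place $e''$ on the same line. The edges $e_j$ and $e'$ leave $V$ on opposite sides of this line. Therefore the two types occur on opposite sides of $H$.

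\emph{Case 2: only unmarked edges vanish.} They form a forest, and contracting it gives a tropical curve $\Gamma_0$ through $\bq_0$ with the same flows. Let $V$ be a vertex of $\Gamma_0$ of valency $d$. By Lemma \ref{lem:flow}, the moments at $V$ fill a space of dimension $d-1$ as $\bq$ varies. For $\bq\in H$ the corresponding lines are concurrent, so these moments lie in a plane. Hence $d\le4$. The types that contract to $\Gamma_0$ arise by splitting its four-valent vertices independently, so it suffices to treat one such vertex.

Let $u_1,u_2,u_3$ be its incoming slopes and $m_1,m_2,m_3$ their moments. Put
\[ A=u_1\wedge u_2,\quad B=u_2\wedge u_3,\quad C=u_3\wedge u_1,\quad \Lambda=Bm_1+Cm_2+Am_3 . \]
Suppose that edges $1$ and $2$ meet first, at $x$, and the new edge has length $\ell$. Then $m_3=u_3\wedge(x+\ell(u_1+u_2))$. Since $Bu_1+Cu_2+Au_3=0$, we get $\Lambda=A(C-B)\ell$. This splitting has multiplicities $|A|$ and $|C-B|$, and it occurs exactly when $A(C-B)\Lambda>0$. The other two splittings are obtained cyclically. So the difference between the contributions for $\Lambda>0$ and for $\Lambda<0$ is
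\[ \sin A\theta\,\sin(C-B)\theta+\sin B\theta\,\sin(A-C)\theta+\sin C\theta\,\sin(B-A)\theta=0 . \qedhere\]
\end{proof}

\begin{proposition}\label{prop:limit}
If $\bq$ is in general position and $\bxi$ is generic, then
\begin{equation}\label{eq:final}
W(\bw)=\lim_{\theta\to\pi/2}\frac{S_{\bq}(\theta)}{(\sin2\theta)^s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ have $i$ interior marked points on even edges, and $i'$ vertices with odd incoming edges and an even outgoing edge. At a vertex, the number of incoming even edges minus the number of outgoing even edges is $-1$ at these $i'$ vertices, $1$ at the other even vertices, and $0$ elsewhere. These numbers sum to $s+2i$, because free ends are odd. So there are $s+2i+2i'$ even vertices. This is at least $s$, with equality exactly when $\Gamma$ is admissible.

As $\theta\to\pi/2$, we have $\sin\mu\theta\to(-1)^{(\mu-1)/2}$ for odd $\mu$, and $\sin\mu\theta/\sin2\theta\to(-1)^{(\mu-2)/2}\mu/2$ for even $\mu$. So only admissible curves contribute to the limit, each with its weight in Theorem \ref{thm:corr}.
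\end{proof}

Propositions \ref{prop:inv} and \ref{prop:limit} prove Theorem \ref{thm:main} for generic $\bxi$.

\section{Arbitrary leading coefficients}\label{sec:leading}

Let $\mathcal W\subset\R^{n+k}$ be the open set of configurations of distinct points of the given type over $\R$. A conjugate pair is represented by its point in the upper half-plane. Consider the pairs consisting of a configuration and a real integral curve through it, of genus $g$ with Newton polygon $P$. Let $\mathcal V$ be the closure of this set in the product of $\mathcal W$ with the real linear system.

Call a configuration \emph{good} if every curve of $\mathcal V$ above it is integral of genus $g$, has Newton polygon $P$, has $|D|=b$, and satisfies
\begin{equation}\label{eq:vanish}
H^0\bigl(C,K_C(D-p_1-\dots-p_n)\bigr)=0
\end{equation}
for every conjugation equivariant choice of preimages $p_j$ of the points. Let $U$ be the interior of the set of good configurations. All these sets are semialgebraic, so they extend to $\K_\R$, where the same descriptions hold by the Tarski--Seidenberg principle.

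\begin{lemma}\label{lem:good}
Every configuration over $\K_\R$ with reduced tropicalization $\bq$ lies in $U(\K_\R)$.
\end{lemma}

\begin{proof}
These configurations form an open set, so it suffices to show that they are good. The real integral curves of genus $g$ with Newton polygon $P$ through them tropicalize into the finite set $\T(\bq)$. So in their equations, the ratio of any coefficient to the coefficient at a vertex of $P$ has valuation bounded below. This bound passes to $\mathcal V$, whose curves therefore still have Newton polygon $P$. The total geometric genus cannot increase in a limit, so Lemma \ref{lem:trop} gives everything except \eqref{eq:vanish}.

By semicontinuity, it suffices to prove \eqref{eq:vanish} on $C_0$. The residues of a section form a complex flow on $G$. It vanishes on the fixed ends, and hence on the attached trees. It also vanishes at each vertex with an interior marked point, because the line bundle has degree $-1$ on that component. By Lemma \ref{lem:generic}(1) it vanishes on $\Gamma$, and the contracted edges form a forest, so the flow is zero. As all components are rational, the section is zero.
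\end{proof}

\begin{lemma}\label{lem:degree}
The count $W$, where defined, is constant on each connected component of $U$.
\end{lemma}

\begin{proof}
Let $M$ be the space of real marked normalizations $f:(C,p_1,\dots,p_n)\to X$ of the curves of $\mathcal V$ over $U$, and let $\ev:M\to U$ be the evaluation map. We show that $W$ is its degree. The map $\ev$ is proper. Indeed, a limiting stable map has an integral image of genus $g$, so it is a normalization with contracted rational trees attached. There are no such trees, since the points of a configuration are distinct.

Let $N$ be the normal sheaf of $f$ and $R$ its ramification divisor. As $f$ is transverse to the boundary, $N=\mathcal O_C^2/T_C(-D)$. The wedge product with $d\log f$ gives a map $N\to K_C(D)$, whose kernel is the torsion of $N$ and whose image is $K_C(D-R)$. We use the following standard bound \cite[Section 2]{CH}: an irreducible family of integral curves of constant geometric genus has dimension at most $h^0(N/\text{torsion})$, computed at a general member.

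Since $b\ge3$, the bundle $K_C(D)$ is very ample, with $n$ independent sections. So the curves with $\deg R\ge1$ depend on at most $n-1$ parameters, and those with $\deg R\ge2$ on at most $n-2$. Remove from $U$ the image of the locus where $\deg R\ge2$ or $R$ contains a marked point. This is a closed set of codimension at least two, so it disconnects nothing. Over the rest, $H^1(N)=0$, so $M$ is a manifold of dimension $n+k$ in which immersions are dense.

By \eqref{eq:vanish}, evaluation of $H^0(K_C(D))$ at the $p_j$ is an isomorphism. So in a chart of $M$ the Jacobian $J$ of $\ev$ is, up to a nonvanishing factor, the determinant of
\[ \Psi:H^0(N)\to H^0(K_C(D)). \]
Thus $J\ne0$ at immersions. We claim that $(-1)^\kappa\operatorname{sign}J$ is also constant near a map $f_0$ with $\deg R=1$.

The ramification point of $f_0$ is real. Near it choose logarithmic coordinates $(x,y)$ on the torus and a coordinate $z$ on the curves such that
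\[ x=c\pm z^2,\qquad dy=(\beta+O(z))\,dz , \]
where $c,\beta$ are functions on $M$ and $\beta(f_0)=0$. The map $\Psi$ sends a variation to $\dot y\,dx-\dot x\,dy$, whose value at $z=0$ is $-\beta\dot c\,dz$. So one row of $\Psi$ is $-\beta\dot c$. At $f_0$ the other rows map $H^0(N)$ onto $H^0(K_C(D-R))$. Their kernel is spanned by the torsion section $z^{-1}(dx/dz,dy/dz)$, on which $\dot c\ne0$. Hence $J$ is $\beta$ times a nonvanishing function.

The real double points near $z=0$ correspond to the zeros of
\[ \frac{y(z)-y(-z)}{2z}=\beta+O(z^2) \]
in a small interval $(0,r)$. For $f_0$ this function is not identically zero, by birationality, so we may assume that its sign at $z=r$ is constant near $f_0$. The parity of the number of zeros then changes exactly with the sign of $\beta$. The other double points arise from the finitely many pairs of distinct points identified by $f_0$, and their parity is constant. This proves the claim.

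Consequently $M$ has an orientation for which the local degree of $\ev$ at each immersion is the sign \eqref{eq:sign}. So $W$ is the degree of a proper map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\bw$, choose a configuration $\bw'$ with $w'_j=t^{q_j}\xi'_j$ and $\bxi'$ generic, whose real coordinates have the same signs as those of $\bw$. Represent the conjugate pairs of both configurations in the upper half-plane. Along the segment from $\bw$ to $\bw'$ no leading terms cancel, so all its points have reduced tropicalization $\bq$. By Lemma \ref{lem:good} the segment lies in $U(\K_\R)$.

Hence for small $t>0$ the segment from $\bw(t)$ to $\bw'(t)$ lies in $U$, and $W(\bw)=W(\bw')$ by Lemma \ref{lem:degree}. So \eqref{eq:final} holds for $\bw$. By Proposition \ref{prop:inv}, its right-hand side depends only on $P$, $g$ and the type.
\end{proof}

\end{document}
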